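\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\UU}{\mathrm{U}(2)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The asymptotic cones of $\SU$-invariant expanding Ricci solitons in dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract:}\end{center}
Donovan constructed open families of $\SU$-invariant asymptotically conical expanding gradient Ricci solitons on $\R^4$ and on the line bundles $\OO(-n)$ by perturbation. We treat the global problem. The cone over any left-invariant metric on $\mathbb S^3$ is the asymptotic cone of exactly one $\SU$-invariant expander on $\R^4$, with no assumption on curvature. For $n\ge3$, every invariant cone over $\mathbb S^3/\mathbb Z_n$ is attained on $\OO(-n)$, and exactly once if it is $\UU$-invariant, which is automatic unless $n=4$. For $\UU$-invariant expanders, we determine the cones that occur on $\OO(-2)$ and show that uniqueness fails on $\OO(-1)$. We also find complete non-Einstein expanders that are not asymptotically conical.

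\section{Introduction}

In this article an \emph{expander} is a complete Riemannian manifold $(M,g)$ that admits a function $v$ with
\begin{equation}\label{soliton}
\mathrm{Ric}(g)+g=\mathrm{Hess}(v).
\end{equation}
An asymptotically conical expander generates a self-similar Ricci flow whose initial condition is the cone. It therefore gives a way to continue a flow through a conical singularity. Two basic questions are which cones arise in this way, and whether the cone determines the expander.

The general answers available require conditions on the cone. Deruelle \cite{Der} proved existence and uniqueness in the class of nonnegative curvature operator. Bamler and Chen \cite{BC} proved existence on $\R^4$ for cones over $\mathbb S^3$ with nonnegative scalar curvature. Their method is a degree theory and does not give uniqueness. K\"ahler expanders, beginning with the examples of \cite{Cao,FIK}, are classified in \cite{CDS}, and in dimension $4$ they persist under small deformations of the cone \cite{NO,BCC}.

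Symmetry allows one to drop such conditions. Rajan \cite{Raj} showed that the map sending an $\mathrm{SO}(3)\times\mathrm{SO}(2)$-invariant expander to its cone is proper, with degree one on $\mathbb S^1\times\R^3$ and degree zero on $\mathbb S^2\times\R^2$. For $\SU$, Donovan \cite[Theorem 1.1]{Don} constructed $3$-parameter families of asymptotically conical expanders on $\R^4$, $\OO(-1)$, $\OO(-2)$ and $\OO(-4)$, and $2$-parameter families on the other $\OO(-n)$. These are open sets of initial conditions containing certain special solutions. Their extent is explored numerically, and the cones they realize are not determined. The conjecture on compact shrinkers made in the same paper has since been proved by Deng and Wang \cite{DW}.

Let $\omega_1,\omega_2,\omega_3$ be dual to a basis of $\mathfrak{su}(2)$ with $[X_i,X_{i+1}]=2X_{i+2}$. An invariant expander and an invariant cone can be written as
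\[
g=dt^2+\sum_{i=1}^3f_i(t)^2\omega_i^2\qquad\text{and}\qquad C_c=dt^2+t^2\sum_{i=1}^3c_i^2\omega_i^2,\quad c\in\R_+^3 .
\]
On $\OO(-n)$ the direction $X_1$ is tangent to the fibres, and the link of the cone is $\mathbb S^3/\mathbb Z_n$. We say that $g$ is \emph{asymptotic to $C_c$} if $f_i(t)/t\to c_i$ for each $i$. This agrees with the usual notions (Remark \ref{rem_conical}). Expanders are counted up to isometry.

\begin{theorem}\label{thmA}
For every $c\in\R_+^3$, there is exactly one $\SU$-invariant expander on $\R^4$ asymptotic to $C_c$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $n\ge3$. For every $\SU$-invariant cone $C_c$ over $\mathbb S^3/\mathbb Z_n$, there is an $\SU$-invariant expander on $\OO(-n)$ asymptotic to $C_c$. If $c_2=c_3$, which is automatic unless $n=4$, then there is exactly one.
\end{theorem}

\begin{remark}
On $\R^4$, and on $\OO(-n)$ for $n=3$ and $n\geq5$, these theorems classify all $\SU$-invariant asymptotically conical expanders. In these cases the proof shows that the map from initial conditions to cones is a $C^1$ diffeomorphism. In particular, Donovan's open sets are cells.
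\end{remark}

The restriction $n\ge3$ is necessary. For an expander on $\R^4$, let $\sec_i$ be the limit at the origin of the sectional curvature of the plane spanned by $\partial_t$ and $X_i$.

\begin{theorem}\label{thmC}
Every non-Einstein $\UU$-invariant expander on $\OO(-1)$ or $\OO(-2)$ is asymptotic to a cone with $c_1\le c_2=c_3$.
\begin{enumerate}
\item On $\OO(-1)$, two distinct such expanders have the same cone.
\item On $\OO(-2)$, at most one such expander is asymptotic to a given cone $C_c$ with $c_2=c_3$. It exists if and only if the expander of Theorem \ref{thmA} with the same $c$ satisfies $\sec_1-4\sec_2>3/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
As $c$ approaches the curve $\sec_1-4\sec_2=3/2$, the expanders on $\OO(-2)$ degenerate to an orbifold expander on $\R^4/\mathbb Z_2$. This curve is a soliton analogue of Biquard's wall for Einstein metrics \cite{Biq}. The role of self-dual curvature at orbifold points of solitons was identified by Deruelle and Ozuch \cite{DO}.
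\end{remark}

On the other spaces, a second type of end appears.

\begin{theorem}\label{thmD}
Let $g$ be a non-Einstein expander that is $\SU$-invariant on $\R^4$, or $\UU$-invariant on $\OO(-n)$ with $n\ge3$. Either $g$ is asymptotically conical or, up to relabelling,
\[
\lim_{t\to\infty}t\left(\frac{f_1'}{f_1},\frac{f_2'}{f_2},\frac{f_3'}{f_3}\right)=\left(\frac43,\frac23,\frac23\right).
\]
The second case occurs on each of these spaces, for every positive value of $v''(0)$.
\end{theorem}

\begin{remark}
We do not settle uniqueness on $\OO(-4)$ when $c_2\ne c_3$. Nor do we treat the expanders on $\OO(-1)$ and $\OO(-2)$ that are not $\UU$-invariant, or the Einstein metrics of \cite{Don}. All uniqueness statements are within the stated symmetry class.
\end{remark}

The main tool is a monotonicity formula for the linearized equations, whose sign depends only on one chiral half of the curvature operator. The idea that one half can suffice is taken from the work of Fine, Krasnov and Singer \cite{FKS} on Einstein metrics and of Naff and Ozuch \cite{NO} on K\"ahler solitons. The use of a proper map to the space of cones follows \cite{BC,Raj}.

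We recall the initial value problem and construct the cone map in \S2. The monotonicity formula is derived in \S3, and the curvature inequalities it requires are proved in \S4. Properness is established in \S5, and the theorems are proved in \S6.

\section{The initial value problem and the cone map}

\subsection{The equations}

Throughout, $\{i,j,k\}=\{1,2,3\}$. Following \cite{But,Don}, where the potential is $u=-v$, set
\[
L_i=\frac{f_i'}{f_i},\qquad R_i=\frac{f_i}{f_jf_k},\qquad H=\sum L_i,\qquad \xi=H+v'.
\]
We also write $b=v'/2$, $N_i=R_j+R_k-R_i$ and $r_i=2N_jN_k$, so that
\begin{equation}\label{rdiff}
r_i-r_j=4N_k(R_i-R_j).
\end{equation}
Equation \eqref{soliton} becomes
\begin{equation}\label{ode}
\xi'=1-|L|^2,\qquad L_i'=1+r_i-\xi L_i,\qquad R_i'=R_i(L_i-L_j-L_k).
\end{equation}
Since $(\sum r_i)'=-2\sum r_iL_i$, the additive constant in $v$ can be fixed by
\begin{equation}\label{constraint}
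2v=\xi^2-|L|^2-\sum r_i-2 .
\end{equation}
Put $J=e^vf_1f_2f_3$ and $\LL y=y''+\xi y'=(Jy')'/J$. Then
\begin{equation}\label{basic}
\LL v=2v,\qquad \LL b=(1+|L|^2)b,\qquad \LL\log f_i=1+r_i .
\end{equation}

We use the following facts from \cite[\S3]{Don}. The solutions that close smoothly at $t=0$ are in bijection with the parameters below, where $\alpha=v''(0)$.
\begin{itemize}
\item On $\R^4$ the parameter is $a\in\R^3$, with
\[
L_i=\tfrac1t+a_it+O(t^3),\qquad R_i=\tfrac1t+\tfrac12(a_i-a_j-a_k)t+O(t^3),\qquad \alpha=1-3\textstyle\sum a_i .
\]
If $a_i=a_j$, then $f_i=f_j$.
\item On $\OO(-n)$ one has $f_1=nt+O(t^3)$. The $\UU$-invariant solutions, which are those with $f_2=f_3$, are parameterized by $\alpha$ and $\beta=n/f_2(0)^2$. There are no others unless $n\in\{1,2,4\}$. For $n=4$ the additional parameter is $\gamma=(L_2-L_3)(0)$.
\end{itemize}
The metric is complete if and only if the solution is \emph{global}, that is, defined for all $t>0$. A complete non-Einstein solution has $\alpha>0$.

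Let $\mathcal P$ be the set of parameters with $\alpha>0$ (and $\beta>0$). For $n=1,2$ we include only $\UU$-invariant solutions. By \eqref{basic}, $v_0=v(0)$ equals $2\alpha$ on $\R^4$ and $\alpha$ on $\OO(-n)$.

After subtracting the prescribed terms of order at most one and dividing by $t$, the singular systems in \cite[Lemmas 3.5 and 3.6]{Don} take the Briot--Bouquet form $ty'=\mathsf Ay+tG(t,y)$, where $\mathsf A$ has no positive eigenvalue. Their solutions are therefore analytic in $t$, in the parameters and in the soliton constant.

\subsection{Monotone quantities}

Let $f=\max_if_i$. This function is piecewise analytic and $f'$ can only jump upwards. Lower bounds for $\LL$ of an increasing function of $f$ may therefore be checked on each piece.

\begin{lemma}\label{lem_basic}
The following hold for parameters in $\mathcal P$.
\begin{enumerate}
\item $b>0$ and $b'>0$ for $t>0$. A global solution satisfies $-\sqrt3\le H\le\sqrt3+3/t$, $v''\le 2v+3/4$ and $b\to\infty$. The parameters of global solutions form a closed subset of $\mathcal P$.
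\item Each $J\cdot(\log(f/f_j))'$ is nondecreasing. The ratios $f/f_2$ and $f/f_3$ are nondecreasing, and so is $f/f_1$ on $\R^4$.
\item $f$ and $(f^2+2)/v$ are nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
The signs of $b$ and $b'$ follow from \eqref{basic}. Hence
\begin{equation}\label{riccati}
H'\le1-|L|^2\le1-H^2/3,
\end{equation}
which gives the bounds on $H$. The identity $v''=2v-(H+v')v'$ then gives the bound on $v''$ and shows that $v'$ is unbounded. For a convergent sequence of global parameters, these estimates bound $\xi$ and $\int|L|^2$ on compact subsets of $(0,\infty)$. By \eqref{ode} they bound $R$ and then $L$, so the limit is global.

Where $f=f_i$, we have $N_j\ge R_k$ and $N_k\ge R_j$. Thus $r_i\ge r_j$ by \eqref{rdiff}, and $r_i\ge2/f^2$. It follows that $\LL\log(f/f_j)\ge0$, $\LL\log f>0$ and $\LL(f^2+2)\ge2(f^2+2)$. Integrating from $t=0$ and using $\LL v=2v$ proves the remaining claims.
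\end{proof}

On $\R^4$ we may therefore label the functions so that $f=f_1$ for all $t$.

\subsection{Conical solutions}

Call a solution \emph{conical} if it is global and $R_i\to0$ for each $i$. Let $\Omega\subseteq\mathcal P$ be the corresponding set of parameters. By \cite[Lemma 4.6]{Don}, $\Omega$ is non-empty. On $\R^4$ it contains the ray $a_1=a_2=a_3$, $\alpha>0$. For $n\ge3$ it contains the ray of $\UU$-invariant K\"ahler solitons $\beta=n/(2n-4)$, $\alpha>0$.

\begin{lemma}\label{lem_cone}
A conical solution satisfies $\xi/t\to1$, $\xi L_i=1+O(t^{-2})$ and $f_i/t\to c_i\in(0,\infty)$. All nearby solutions of \eqref{ode} on $[1,\infty)$ have the same properties, and $c$ is a $C^1$ function of their values at $t=1$. In particular, $\Omega$ is open and $c:\Omega\to\R_+^3$ is $C^1$. For a tangent vector in $\ker dc$, the variations of $\log f_i$ and $L_i$ at fixed $\xi$ are $O(\xi^Ce^{-\xi^2/2})$.
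\end{lemma}

\begin{proof}
As $\xi\to\infty$ and $r_i$ is bounded, \eqref{ode} gives $L_i\to0$ and $\xi'\to1$. For $q_i=\xi L_i-1$,
\begin{equation}\label{qeq}
q_i'=\xi(r_i-q_i)+\xi'L_i,\qquad (\log(f_i/\xi))'=(q_i+|L|^2)/\xi .
\end{equation}
So $q_i\to0$ and $tR_i'/R_i\to-1$, whence $r_i$ and $q_i$ are $O(1/t)$. Therefore $y_i=\log(f_i/\xi)$ converges, and $r_i$ and $q_i$ are $O(t^{-2})$.

The functions $z_i=\xi^2(q_i-r_i)-1$ are thus bounded. Since $\xi^2r_i$ is a function of $y$, the system becomes
\[
\frac{dy}{d\xi}=\xi^{-3}F(\xi^{-2},y,z),\qquad \frac{dz}{d\xi}=-\xi z+\xi^{-1}G(\xi^{-2},y,z),
\]
with $F$ and $G$ smooth near $\xi^{-2}=0$. Solutions that start in a fixed compact set at sufficiently large $\xi$ remain bounded, as do their variations $(\dot y,\dot z)$. Moreover, $y$ and $\dot y$ converge uniformly. This proves openness and differentiability.

For large $\xi$, the linearized system preserves the region $|\dot y|>|\dot z|$. In that region $d\log|\dot y|/d\xi=O(\xi^{-3})$, so $\dot y$ has a non-zero limit. Hence $\dot y\to0$ forces $|\dot y|\le|\dot z|$ for all large $\xi$, and then $d|\dot z|/d\xi\le(-\xi+C/\xi)|\dot z|$.
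\end{proof}

\begin{remark}\label{rem_conical}
By Lemma \ref{lem_cone}, conical solutions have quadratic curvature decay. Conversely, if $\mathrm{Ric}\to0$ at infinity, then \eqref{soliton} gives $tL_i\to1$, so $R_i\to0$.
\end{remark}

\begin{lemma}\label{lem_criterion}
A global solution is conical if all ratios $f/f_j$ are bounded at infinity. It is also conical if $f_1\le f_2=f_3$ for all $t$.
\end{lemma}

\begin{proof}
In the first case $R_i\le C/f\to0$ by Lemma \ref{lem_basic}. In the second case $r_1>0$, so $\LL f_1^2\ge2f_1^2$ and $f_1^2/v$ is nondecreasing. Hence $R_1\le R_2=R_3=1/f_1\to0$.
\end{proof}

Set $D=L_2+L_3-L_1$ and $\kappa=r_1-r_2-r_3$.

\begin{lemma}\label{lem_trap}
Suppose $f=f_1$ on $(t_0,\infty)$. On this interval $\kappa/R_1^2$ is nondecreasing, and
\begin{equation}\label{Dk}
R_1'=-DR_1,\qquad D'=1-\kappa-\xi D,\qquad \kappa'\ge-2D\kappa .
\end{equation}
The region $\{D\le0,\ \kappa\ge1\}$ is preserved there, so a conical solution never enters it.
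\end{lemma}

\begin{proof}
The ratios $x=R_2/R_1$ and $y=R_3/R_1$ lie in $(0,1]$ and are nonincreasing. The function $\kappa/R_1^2=6-4(x+y)-2(x-y)^2$ is nonincreasing in each of $x$ and $y$. This gives \eqref{Dk}. In the stated region, \eqref{Dk} is a cooperative system of inequalities for $(-D,\kappa-1)$, so the region is preserved. On a conical solution $\kappa\to0$.
\end{proof}

\section{A monotonicity formula}

\subsection{Chiral variables}

Fix a sign $\epsilon\in\{\pm1\}$ and define
\begin{gather*}
P_i=L_i+\epsilon N_i,\qquad U_i=P_i+b,\qquad Y_i=2\epsilon R_iP_i-P_jP_k,\\
Z_i=U_jU_k-2\epsilon R_iU_i-b^2=b(L_j+L_k)-Y_i,\qquad \Lambda=\sum Z_i,\qquad A_i=\tfrac12\Lambda-Z_i .
\end{gather*}
The sign $\epsilon$ is a choice of orientation. The $f_iU_i$ are the connection coefficients of $e^vg$ on self-dual two-forms, and the $A_i-\frac12$ are the eigenvalues of the self-dual block of the curvature operator of $g$. The proofs do not use these interpretations. For $\epsilon=-1$ and $f_2=f_3$, the functions $f_iP_i$ appear in Appleton's work \cite{App}. On a conical solution, $U_i\to\infty$ and $Z_i\to1$.

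\begin{lemma}\label{lem_identities}
Every solution of \eqref{ode} satisfies
\begin{align}
\Lambda&=1+v-2b^2=1+b'+bH,\label{I1}\\
(f_iU_i)'&=f_iZ_i,\label{I2}\\
Z_i'&=U_k(Z_j-Z_i)+U_j(Z_k-Z_i)+2bZ_i-b^2(L_j+L_k)-2bb',\label{I3}\\
A_i'&=P_k(A_j-A_i)+P_j(A_k-A_i)+b(1+Y_i-2A_i),\label{I4}\\
(U_i-U_j)'&=-(\xi+2\epsilon R_i+2\epsilon R_j)(U_i-U_j)-2\epsilon(R_i-R_j)(U_i+U_j).\label{I5}
\end{align}
\end{lemma}

\begin{proof}
Since $2R_i=N_j+N_k$, we have $\Lambda=\sum_{i<j}(L_iL_j-N_iN_j)+2bH$. Now \eqref{constraint} and $b'+\xi b=v$ give \eqref{I1}. Next,
\[
m_i:=N_i'+L_iN_i=L_jN_k+L_kN_j-2R_iL_i .
\]
Using $b'=\Lambda-1-bH$, both $U_i'+L_iU_i$ and $Z_i$ expand to
\[
L_jL_k+b(L_j+L_k)+N_jN_k-2R_iN_i+\epsilon m_i .
\]
This is \eqref{I2}. Differentiating
\begin{equation}\label{curv}
f_jf_k(Z_i+b^2)=(f_jU_j)(f_kU_k)-2\epsilon f_iU_i
\end{equation}
gives \eqref{I3}. Combining this with $\Lambda'=2b(1-2b')$ gives \eqref{I4}. Finally, \eqref{I5} follows from \eqref{rdiff}, \eqref{ode} and $U_i-U_j=L_i-L_j-2\epsilon(R_i-R_j)$.
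\end{proof}

On $\R^4$, the expansions at the origin and \eqref{I2} give
\begin{equation}\label{Z0}
Z_i(0)=\tfrac13(1+2\alpha)\ \text{ if }\epsilon=1,\qquad Z_i(0)=1+2a_i-4a_j-4a_k\ \text{ if }\epsilon=-1 .
\end{equation}

\subsection{The linearized equations}

Where $\Lambda>0$, put $\zeta_i=Z_i/\Lambda$. For $q\in\R^3$ and $\sigma=\sum q_i$, define
\[
\mathcal Q(q)=2\sum Z_iq_i^2+b^2\left(|q|^2+\sigma^2-2(\sigma-\zeta\cdot q)^2\right).
\]

\begin{lemma}\label{lem_monotone}
Consider a conical solution on $\R^4$. Suppose that, for one choice of $\epsilon$, $\Lambda>0$ and $\mathcal Q$ is positive definite for all $t>0$. Then $dc$ is injective at this solution. The same holds within the $\UU$-invariant solutions on $\OO(-n)$, where $\mathcal Q$ need only be positive definite on the plane $q_2=q_3$.
\end{lemma}

\begin{proof}
Let $\partial_s$ denote differentiation along a curve of parameters. For a function $\chi(t)$, set $\delta=\partial_s+\chi\partial_t$ and $\nu=\chi'$. Then $(\delta y)'=\delta(y')+\nu y'$ for every quantity $y$. Let $p_i=\delta(f_iU_i)/f_i$. By \eqref{I2}, there is a unique $\chi$ for which
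\begin{equation}\label{gauge}
p_1+p_2+p_3=0,
\end{equation}
and we use this $\chi$. Write $V=1+v=\Lambda+2b^2$ and
\begin{gather*}
\eta_i=\delta\log f_i,\qquad \tau=\sum\eta_i,\qquad e_i=\eta_j+\eta_k,\qquad K=\delta v/V,\qquad q_i=e_i+K,\\
I=\tau+K+\delta b/b,\qquad \theta=\sigma-I=\tau+2K-\delta b/b,\qquad \varphi=\tau+\nu+2K .
\end{gather*}
We claim that $\mathcal E=bI\,\delta v-p\cdot e$ satisfies
\begin{equation}\label{mono}
\mathcal E'+\xi\mathcal E=|p|^2+\Lambda K^2+2b^2(\theta-\sigma+\zeta\cdot q)^2+\mathcal Q(q).
\end{equation}

\textbf{Step 1: two algebraic relations.} By \eqref{curv},
\[
\delta Z_i=U_jp_k+U_kp_j-2\epsilon R_ip_i-(Z_i+b^2)e_i-2b\,\delta b .
\]
Sum over $i$ and use \eqref{I1}, \eqref{gauge} and $U_j+U_k-2\epsilon R_i=\xi-L_i$. The result is
\begin{equation}\label{J0}
-L\cdot p=Z\cdot q+2b^2I .
\end{equation}
The variation of \eqref{I2} is
\begin{equation}\label{J1}
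\begin{aligned}
p_i'&=-(L_i+2\epsilon R_i)p_i+U_jp_k+U_kp_j+w_i,\\
w_i&=Z_i(\varphi-2q_i)-b^2(q_i+\sigma-2\theta).
\end{aligned}
\end{equation}
Summing gives $\sum w_i=2L\cdot p$. By \eqref{J0}, this says
\begin{equation}\label{J2}
\Lambda\varphi=-2b^2\theta .
\end{equation}

\textbf{Step 2: the term $p\cdot e$.} Varying $L_j+L_k=U_j+U_k-2\epsilon R_i-2b$ gives
\[
e_i'=-p_i+\nu(L_j+L_k)-U_j\eta_j-U_k\eta_k-2\epsilon R_i(\eta_i-e_i)-2\delta b .
\]
Together with \eqref{J1} and \eqref{gauge}, this yields
\[
(p\cdot e)'+\xi\,p\cdot e=-|p|^2-(\tau+\nu)L\cdot p+e\cdot w=-|p|^2-\varphi\,L\cdot p+q\cdot w .
\]
By \eqref{J0} and \eqref{J2}, the negative of this expression is
\begin{equation}\label{J3}
|p|^2+2\sum Z_iq_i^2+b^2\left(|q|^2+\sigma^2-2\theta\sigma+4\theta\,\zeta\cdot q\right)+4b^4\theta I/\Lambda .
\end{equation}

\textbf{Step 3: the term $bI\,\delta v$.} First, $(\delta v)'=2b(\varphi-\theta)=-2bV\theta/\Lambda$. Next, $I$ is the variation of $\log(bVf_1f_2f_3)$, whose derivative is $v/b-2bv/V$. Therefore
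\[
bI'=VK-\frac{2b^2K}{V}+v(\varphi-K-I)-\frac{2b^2v}{V}(\varphi-\theta)=\frac{\Lambda K}{V}-vI,
\]
where the last equality uses \eqref{J2}. As $b'+\xi b=v$, we obtain
\[
(bI\,\delta v)'+\xi bI\,\delta v=\Lambda K^2-2b^2V\theta I/\Lambda .
\]
When this is added to \eqref{J3}, the terms in $\theta I$ combine to $-2b^2\theta I=-2b^2\theta(\sigma-\theta)$. Completing the square in $\theta$ proves \eqref{mono}.

\textbf{Step 4: boundary values.} The values of $f_iU_i$ at $t=0$ do not depend on the parameters. Hence \eqref{I2} gives $\chi=O(t)$ and $\mathcal E=O(t)$ as $t\to0$.

Suppose that the curve is tangent to $\ker dc$. Variation at fixed $\xi$ is also of the form $\partial_s+\tilde\chi\partial_t$. It differs from $\delta$ by $\Lambda^{-1}(\sum\tilde p_i)\partial_t$, where the $\tilde p_i$ are computed at fixed $\xi$. All coefficients grow at most polynomially, so Lemma \ref{lem_cone} gives $\mathcal E=O(\xi^Ce^{-\xi^2})$. By \eqref{constraint}, $J=O(\xi^3e^{\xi^2/2})$.

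Thus $J\mathcal E$ tends to zero at both ends, and the right side of \eqref{mono} vanishes identically. So $K$, $q$ and $\theta$ vanish, and hence so do $\eta$, $\varphi$ and $\nu$. Then $\chi=0$ and $\partial_sf_i=\partial_sv=0$, so the tangent vector is zero.
\end{proof}

\section{Curvature estimates}

We now verify the hypothesis of Lemma \ref{lem_monotone}. The two topologies require opposite orientations.

\subsection{Solitons on $\R^4$}

\begin{lemma}\label{lem_R4}
Let $\epsilon=1$. Every conical solution on $\R^4$ satisfies $A_1,A_2,A_3>0$. Consequently, $c:\Omega\to\R_+^3$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
Label the functions so that $f=f_1$. Then $L_1\ge L_2,L_3$ and $N_2,N_3>0$.

\textbf{Step 1: preliminary inequalities.} Initially $D>0$. At a first zero of $D$, \eqref{Dk} would give $\kappa\ge1$, contrary to Lemma \ref{lem_trap}. Hence
\[
L_2,L_3\ge D>0\qquad\text{and}\qquad P_2,P_3>0 .
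\]
By \eqref{Dk}, $(\kappa-2D^2)'\ge2D(\kappa-2)+4\xi D^2$. If $\kappa-2D^2$ ever reached $2$, it would increase from then on, whereas it tends to $0$. Therefore
\begin{equation}\label{kbound}
\kappa<2+2D^2 .
\end{equation}
For $j=2,3$ we have $U_1+U_j=L_1+L_j+2R_k+2b>0$, and $U_1-U_j\to0$ as $t\to0$. So \eqref{I5} gives $P_1\le P_2,P_3$.

\textbf{Step 2: positivity of $A_i$.} By \eqref{Z0}, $A_i(0)>0$. Suppose that $A_i$ is the first of the three to vanish, and order the other indices so that $P_j\le P_k$. Since $A_j+A_k=Z_i$, equation \eqref{I4} gives, at that time,
\[
0\ge A_i'\ge P_jZ_i+b(1+Y_i)=-P_jY_i+b\left[1+P_j^2+2R_i(P_i-P_j)\right].
\]
If $P_j\ge0$ and $Y_i\ge0$, the first form of the lower bound is positive. In every other case $P_jY_i\le0$, because $P_j<0$ forces $j=1$ and hence $Y_i>0$. It remains to see that the bracket is positive. If $i\ne1$, this follows from $P_j\le P_1\le P_i$. If $i=1$, the bracket equals
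\[
1-\tfrac12\kappa+L_j^2+2L_jN_j+2R_1(L_1-L_j)\ \ge\ 1-\tfrac12\kappa+D^2,
\]
which is positive by \eqref{kbound}. Every case is contradictory.

\textbf{Step 3: positivity of $\mathcal Q$.} We now have $Z_i>0$ and $\zeta_i<1/2$, so $|\zeta|^2<1/2$. By the Cauchy--Schwarz inequality,
\[
(\sigma-\zeta\cdot q)^2=\Big(\sum(\tfrac12-\zeta_i)q_i+\tfrac12\sigma\Big)^2\le|\zeta|^2\left(|q|^2+\sigma^2\right).
\]
Thus $\mathcal Q$ is positive definite and Lemma \ref{lem_monotone} applies.
\end{proof}

\subsection{$\UU$-invariant solitons on $\OO(-n)$}

From now on $\epsilon=-1$. When $f_2=f_3$, write $Q=f_1/f_2$, $P=P_2=L_2-R_1$ and $W=L_1+R_1$. Then $Y_2=-PW$ and
\begin{gather}
f_1U_1=f_1'-2+Q^2+bf_1,\qquad f_2U_2=f_2'-Q+bf_2,\label{fU}\\
Z_1=P^2+2bP+2R_1U_1,\qquad Z_2=PW+b(L_1+L_2)=(W+b)U_2-b^2,\label{ZU2}\\
P'+\xi P=1-2R_1U_1 .\label{Peq}
\end{gather}
On $\OO(-n)$, the values at $t=0$ are
\begin{equation}\label{bolt}
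f_1U_1=n-2,\qquad U_2=P=0,\qquad P'=\tfrac12-\tfrac{n-2}{n}\beta .
\end{equation}

\begin{lemma}\label{lem_On}
Let $n\ge2$. For $t>0$, every $\UU$-invariant conical solution on $\OO(-n)$ satisfies $L_i>0$ and
\begin{equation}\label{pinch}
0<\zeta_1<\frac{\Lambda+2b^2}{\Lambda+3b^2}.
\end{equation}
Consequently, $(\alpha,\beta)\mapsto(c_1,c_2)$ is a local diffeomorphism on the set of these solutions.
\end{lemma}

\begin{proof}
As $r_1>0$, we have $L_1>0$. Initially $L_2>0$. At a first zero of $L_2$ we would have $r_2\le-1$, so $f_1>f_2$, $\kappa\ge2$ and $D<0$. The inequality $f_1>f_2$ persists by Lemma \ref{lem_basic}, so this contradicts Lemma \ref{lem_trap}.

Set $S=\Lambda-1$ and $z=2b^2$. By \eqref{I1},
\[
0<b'\le S,\qquad v=S+z,\qquad S'=2b(1-2b').
\]

\textbf{Step 1: $Z_1>0$.} Equations \eqref{I2}, \eqref{ZU2} and \eqref{bolt} show that $U_1$ and $Z_1$ are positive for small $t>0$. For $n=2$ this uses $P'(0)=1/2$. At a first zero of $Z_1$ we still have $U_1>0$. Then $P<0$ by \eqref{ZU2}, and so $Y_2>0$. Since $Z_1=2A_2$, equation \eqref{I4} gives the contradiction
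\[
\tfrac12Z_1'=PZ_2+b(1+Y_2)=b(1+P^2)-PY_2>0 .
\]

\textbf{Step 2: a second order equation.} Put $\mu=Z_1-S/2=\frac12-A_1$, $B=S/2-2bL_2$ and $T=Z_1-Z_2$, so that $2T=3\mu-1+S/2$. From \eqref{I4}, \eqref{ode} and \eqref{ZU2},
\[
\mu'=b(B-\mu)-2PT,\qquad B'=b(2Z_1-1-2b'-2P^2+4PL_1)-4L_2B .
\]
Substitute these and \eqref{Peq} into
\[
\LL\mu=v(B-\mu)+b(B'-\mu')-2(P'+\xi P)T-2PT' .
\]
Simplifying with \eqref{I1} and \eqref{ZU2} gives
\begin{equation}\label{mueq}
\LL\mu=2\mu^2-2\mu+(\mu-1+S/2)^2+2B^2+4P^2T .
\end{equation}
This is a component of Hamilton's evolution equation for the curvature operator \cite{Ham}.

\textbf{Step 3: $\mu<\frac23+h$, where $h=1/(3+v)$.} Suppose not. As $\mu\to0$, the function $\mu-\frac23-h$ has a nonnegative maximum. At that point $T>0$, $\mu'=-2bh^2$ and $\LL\mu\le\LL h=-2vh^2+4zh^3$. These statements also hold if the maximum is at $t=0$. The Cauchy--Schwarz inequality gives
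\[
b^2(\mu-2h^2)^2=(bB-2PT)^2\le(b^2+2T)(B^2+2P^2T).
\]
Since $b^2+2T=3\mu-1+v/2$, equation \eqref{mueq} implies
\[
0\ge2\mu^2-2\mu+2vh^2+(\mu-1+S/2)^2+z\left(\frac{(\mu-2h^2)^2}{3\mu-1+v/2}-4h^3\right).
\]
The right side is nondecreasing in $\mu\ge2/3$, so we may replace $\mu$ by $\frac23+h$. As $0<h<1/3$, we then have $\mu-2h^2\ge2/3$ and $3\mu-1+v/2\le2/(3h)$. With $y=\frac13-h=vh/3$, we obtain
\[
0\ge(S/2-y)^2-4y^2+\tfrac23zh(1-2h).
\]
If $S\ge6y$, the right side is positive, because $S+z=v>6y$. If $S<6y$, then $zh=3y-Sh>3y(1-2h)$. The last term then exceeds $2y(1-2h)^2$, which exceeds $4y^2$ because $\frac13-2h+4h^2>0$. Both cases are contradictory.

\textbf{Step 4: $z(1-2S)<S^2$.} This holds at $t=0$. At a first time of equality we would have $b'\le S<1/2$, and so
\[
\left(S^2-z(1-2S)\right)'=4b\left(S-b'+z(1-2b')\right)>0,
\]
which is impossible.

\textbf{Step 5: conclusion.} Step 3 says that $Z_1<\frac23\Lambda+h-\frac S6$. The upper bound in \eqref{pinch} therefore follows from
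\begin{equation}\label{elem}
h\le\frac S6+\frac{\Lambda^2}{3\Lambda+9z/2},
\end{equation}
which we now check. If $S\le3/8$, then $z\le4S^2$ by Step 4, and so $z(2-S)\le2S(1+S)$. This says that the right side of \eqref{elem} is at least $1/3$. If $S\ge3/8$, the right side is at least
\[
\frac1{16}+\frac5{12(1+z)}\ge\frac3{10+3z}\ge h .
\]
The first of these inequalities is equivalent to $9z^2-45z+86\ge0$, which always holds.

Finally, let $x=\zeta_1$. The matrix of $\frac12\mathcal Q(q_1,q_2,q_2)$ is
\[
\begin{pmatrix}x\left(\Lambda+b^2(2-x)\right)&b^2x^2\\ b^2x^2&\Lambda(1-x)+b^2(2-2x-x^2)\end{pmatrix}.
\]
Its determinant is $x(\Lambda+2b^2)\left(\Lambda(1-x)+b^2(2-3x)\right)$. By \eqref{pinch} the matrix is positive definite, and Lemma \ref{lem_monotone} applies.
\end{proof}

\section{Properness of the cone map}

\begin{lemma}\label{lem_proper}
Take a sequence in $\Omega$ whose cones converge in $\R_+^3$. Then $\alpha$ stays in a compact subset of $(0,\infty)$. Moreover, a subsequence converges in $\Omega$, unless $M=\OO(-2)$ and $\beta\to\infty$.
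\end{lemma}

\begin{proof}
The constants $C$ below are uniform along the sequence. Since $v/t^2\to1/2$, Lemma \ref{lem_basic} gives
\begin{equation}\label{apriori}
f\le Cf_2,\qquad f\le Cf_3,\qquad f^2+2\le Cv .
\end{equation}
In particular, $v_0\ge1/C$ and $\beta\ge1/(Cv_0)$. Set $\rho=(f_1f_2f_3)^{1/3}$.

\textbf{Step 1: $v_0$ is bounded.} Suppose that $v_0\to\infty$, and let $t_0=v_0^{-1/2}$. On $[0,t_0]$ we have $v\le Cv_0$ by Lemma \ref{lem_basic}, and so $f\le C/t_0$. As $r_1\le2R_1^2\le C/f^2$,
\[
(e^vf_2f_3f_1')'=J(1+r_1)\le Ce^v(f^3+f).
\]
Integrating gives $f_1'\le C+Ct(f+1/f)$. Thus $f_1'\le C$ at the points of $[0,t_0]$ where $f_1\ge1$. It follows that $f_1(t_0)\le C$ and
\begin{equation}\label{rho0}
\rho(t_0)^3\le Cv_0 .
\end{equation}

For $t\ge t_0/2$ we have $H\le8\sqrt{v_0}$. Wherever $y=v'/\sqrt v$ is at most $1$ in this range,
\[
y'=\sqrt v\,(2-y^2)-Hy-\frac{y^2}{2\sqrt v}\ge\sqrt{v_0}\left(\tfrac12-8y\right).
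\]
Also $v'(v'+H)<2v$, because $v''>0$. Hence
\begin{equation}\label{vprime}
\sqrt v/20\le v'\le4\sqrt v\qquad\text{for }t\ge t_0 .
\end{equation}

Let $G=\log(\rho^2+2)$, and note that $HG'\geq0$. Schur's inequality gives
\[
\sum r_i=4\sum_{i<j}R_iR_j-2\sum R_i^2\le6(R_1R_2R_3)^{2/3}=6/\rho^2 .
\]
It follows that $\LL G\le2+\frac23HG'$, and so $(e^vG')'\le2e^v$. We integrate this twice. Convexity of $v$ gives $\int_s^\infty e^{v(s)-v(t)}dt\le1/v'(s)$, and we have $G'(t_0)\le Cv'(t_0)$. Therefore
\[
G(t)-G(t_0)\le C+\int_{t_0}^t\frac2{v'}=C+\int_{t_0}^t\left(\frac{v'}v+\frac{v''}{vv'}+\frac Hv\right)\le C+\log\frac{v(t)}{v_0}.
\]
In the last step, \eqref{vprime} bounds the second and third integrands by $16v''/(v')^3$ and $160\sqrt{v_0}\,v'/v^{3/2}$. Letting $t\to\infty$ and using \eqref{rho0}, we find $(c_1c_2c_3)^{2/3}\le Cv_0^{-1/3}\to0$. This is a contradiction.

\textbf{Step 2: the other parameters are bounded if $M\ne\OO(-2)$.} Let $\ell^2=|a|$ on $\R^4$ and $\ell^2=\beta+\gamma^2$ on $\OO(-n)$, where $\gamma=0$ if $n\neq4$. Suppose that $\ell\to\infty$. After rescaling the metrics by $\ell^2$, a subsequence converges to a solution of the Ricci-flat system with $\alpha=0$ and $\ell=1$.

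For $n=1$, the limit is the Taub-bolt metric \cite{Page}, on which $f_1$ is bounded and $f_2\to\infty$. Along the sequence, $f/f_1$ is therefore arbitrarily large and increasing at some time. It keeps increasing by Lemma \ref{lem_basic}, which contradicts the convergence of the cones.

In the other cases, we claim that $f/f_j$ is non-constant in the limit for some $j\in\{2,3\}$. On $\R^4$, labelled so that $f=f_1$, this holds because $\sum a_i=0$ and $a\ne0$. It is also clear if $\gamma\ne0$. Otherwise $n\ge3$ and the limit is $\UU$-invariant. By scaling, it satisfies \eqref{I2}, \eqref{fU} and \eqref{ZU2} with $b=0$ and $Z_1+2Z_2=0$. So $f_1U_1$ increases from $n-2$, and $f_2U_2$ decreases from $0$. As long as $f_1\le f_2$, we have $0<L_i\le H\le3/t$, so the solution continues, with $f_1'\ge2$ and $f_2'\le1$. Hence $f_1$ overtakes $f_2$, which proves the claim.

Return to the unscaled solutions. By the claim, there are times $t_1$ comparable to $1/\ell$ at which $z=\log(f/f_j)$ satisfies $z\ge1/C$ and $z'\ge\ell/C$. Where $f=f_i$, equation \eqref{rdiff} and $N_j\le2R_i$ give
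\[
\LL z\ge(1-e^{-2z})r_i,\qquad \LL\log\rho\le1+r_i .
\]
For a small uniform $\varepsilon>0$, the function $w=(z-\varepsilon\log\rho)'$ therefore satisfies $w(t_1)\ge0$, and $w'+\xi w\ge-\varepsilon$ for $t\geq t_1$. As $\xi\ge-\sqrt3$, we get $w\ge-C$ on $[t_1,1]$. Since $z$ is bounded by \eqref{apriori}, it follows that $\rho\le C\rho(t_1)$ and $J\le CJ(t_1)$ there. But $Jz'$ is nondecreasing, so $z'\ge\ell/C$ on $[t_1,1]$. This contradicts the bound on $z$.

\textbf{Step 3: the limit is conical.} If the parameters are bounded, a subsequence converges in $\mathcal P$. The limit is global by Lemma \ref{lem_basic}. By the same lemma, each $f/f_j$ is bounded on $[1,\infty)$ by the larger of its values at $1$ and at $\infty$. This bound is uniform and passes to the limit, so Lemma \ref{lem_criterion} applies.
\end{proof}

\section{Classification of the expanders}

We repeatedly use the fact that a proper local diffeomorphism to a connected manifold is a covering. If the target is simply connected, each component of the domain maps diffeomorphically onto it.

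\subsection{Expanders on $\R^4$ and on $\OO(-n)$ for $n\ge3$}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemmas \ref{lem_R4} and \ref{lem_proper}, $c$ maps each component of $\Omega$ diffeomorphically onto $\R_+^3$. If $c=(1,1,1)$, then $f_1=f_2=f_3$ by Lemma \ref{lem_basic}. So every component meets the ray $a_1=a_2=a_3$. This ray is connected and lies in $\Omega$, so $\Omega$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\textbf{Step 1: $\UU$-invariant solutions.} By Lemmas \ref{lem_On} and \ref{lem_proper}, each component of the $\UU$-invariant part of $\Omega$ maps diffeomorphically onto $\{c_2=c_3\}$. It suffices to show that each component meets the K\"ahler ray $\beta=\beta_0:=n/(2n-4)$.

Consider a solution with cone $(s,s,s)$. Lemma \ref{lem_basic} gives $f=f_2$ and $L_1\ge L_2$. Let $y=f_2P$ and $\Xi=bL_1-b'$. From \eqref{I2}, \eqref{ZU2} and \eqref{basic},
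\begin{gather*}
y'=Wy+f_2\Xi,\qquad W'+L_1W=Z_1-b'-bL_1,\\
\Xi'=-(\xi+L_1)\Xi-2bP(L_2+R_1).
\end{gather*}
These combine to give $y''+(L_1+2b)y'=(W^2+Z_1-2bL_2)y$. For $\tilde y=e^vy$, this reads
\[
\tilde y''+(L_1-2b)\tilde y'=\left(W^2+Z_1+2b'+2b(L_1-L_2)\right)\tilde y .
\]
The coefficient on the right is positive, and $\tilde y(0)=0$. If $\beta\neq\beta_0$, it follows from \eqref{bolt} that $y$ has the sign of $\beta_0-\beta$ for all $t>0$. On the other hand, $y=f_2'-Q\to s-1$. Taking $s=2$ and $s=1/2$, we find in each component a point with $\beta\le\beta_0$ and a point with $\beta\ge\beta_0$. So the component meets the K\"ahler ray. This proves the theorem for $n\ne4$.

\textbf{Step 2: if $n=4$ and $\gamma>0$, then $c_2>c_3$.} Let $z=\log(f_2/f_3)$, so that
\begin{equation}\label{zeq}
R_2-R_3=\frac{2\sinh z}{f_1},\qquad \LL z=\frac{8N_1\sinh z}{f_1},\qquad U_2-U_3=z'+\frac{4\sinh z}{f_1}.
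\end{equation}
Both $z$ and $U_2-U_3$ are positive for small $t>0$, and $z$ stays positive as long as $U_2\ge U_3$.

Suppose that $U_2-U_3$ has a first zero $t_*$. Then $z'(t_*)<0$, so $N_1<0$ at an earlier time. The inequality $N_1<0$ means that $f_1^2>f_2^2+f_3^2$, and this persists by Lemma \ref{lem_basic}. As $f_1=f$ is then nondecreasing, $U_1>0$ on $[t_*,\infty)$. By \eqref{I5}, $U_2=U_3\le0$ at $t_*$. The equations
\[
(f_2U_2)'=f_2(U_1U_3+2R_2U_2-b^2),\qquad (f_3U_3)'=f_3(U_1U_2+2R_3U_3-b^2)
\]
now preserve $U_2,U_3\le0$, contrary to $U_i\to\infty$.

Thus $U_2>U_3$ for all $t>0$. By \eqref{zeq}, $m=z'/z$ satisfies $m\ge-C/t$ and $m'=-\xi m-m^2+O(t^{-2})$ at infinity. Hence $m\ge-Ct^{-3}$ for large $t$, and $z$ has a positive limit. Reversing the sign of $\gamma$ interchanges $f_2$ and $f_3$. So $c_2=c_3$ forces $\gamma=0$, and Step 1 gives uniqueness.

\textbf{Step 3: existence for $n=4$.} The cone $(1,1,1)$ has exactly one preimage, and that solution has $N_1>0$. By \eqref{zeq}, $\dot z=\partial_\gamma z$ satisfies $\LL\dot z=8N_1\dot z/f_1$ with $\dot z=t+O(t^2)$. So $\dot z$ is increasing, and $\partial_\gamma\log(c_2/c_3)>0$. Together with Lemma \ref{lem_On}, this shows that $(1,1,1)$ is a regular value. The proper map $c:\Omega\to\R_+^3$ thus has degree $\pm1$ and is surjective.
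\end{proof}

\subsection{Expanders on $\OO(-1)$ and $\OO(-2)$}

By \eqref{I2} and \eqref{ZU2}, the inequality $U_2\le0$ is preserved when $f_2=f_3$. Therefore
\begin{equation}\label{U2pos}
U_2>0\quad\text{for }t>0\text{ on every conical solution with }f_2=f_3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
\textbf{Step 1: $\Omega=\mathcal P$.} Take a conical solution with $n\le2$. By \eqref{bolt} and \eqref{I2}, $U_1<U_2$ for small $t>0$. The inequality $U_1\le U_2$ reads $Q'/Q\le2R_2(1-Q^2)$, so it keeps $Q<1$. At a first zero of $U_2-U_1$, equations \eqref{I5} and \eqref{U2pos} would give $(U_2-U_1)'=4(R_2-R_1)U_2>0$. Hence $Q<1$ for all $t$, and $c_1\le c_2$.

By Lemmas \ref{lem_basic} and \ref{lem_criterion}, $\Omega$ is closed in $\mathcal P$. It is also open and non-empty, so it equals $\mathcal P=\R_+^2$.

For $n=1$, the cone map $\R_+^2\to\R_+^2$ is proper and not surjective. If it were injective, its image would be both closed and, by invariance of domain, open. So it is not injective.

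\textbf{Step 2: the wall.} Use Theorem \ref{thmA} to identify the cones satisfying $c_2=c_3$ with the conical parameters on $\R^4$ satisfying $a_2=a_3$. Since $\sec_i=-3a_i$, equation \eqref{Z0} gives
\[
Z_1(0)=1-\tfrac23(\sec_1-4\sec_2)=\tfrac13(1+2\alpha)+4(a_1-a_2).
\]
Let $\mathcal W_-$, $\mathcal W_0$ and $\mathcal W_+$ be the sets of cones where this quantity is negative, zero and positive.

Every parameter with $a_1\le a_2=a_3$ and $\alpha>0$ has $f_1\le f_2$. All of these are conical, by the open and closed argument of Step 1. So $\mathcal W_-$ corresponds to a convex set of parameters, and $\mathcal W_0\subseteq\overline{\mathcal W_+}$. The set $\mathcal W_+$ is connected. Indeed, it is the union of $\{c_1\ge c_2\}$ and the image of the convex set $\{a_1\le a_2,\ Z_1(0)>0\}$, and these two sets intersect.

\textbf{Step 3: degeneration on $\OO(-2)$.} Suppose that the cones of a sequence converge while $\beta\to\infty$. We show that the limit cone lies in $\mathcal W_0$.

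By Lemmas \ref{lem_proper} and \ref{lem_On}, the positive functions $Z_i$, $b'$ and $bL_2$ are uniformly bounded on $(0,1]$. Each $f_i$ is increasing, and $f_iU_i$ and $Z_1$ vanish at $t=0$. So \eqref{I2} and \eqref{I3} give $U_i=O(t)$ and $Z_1=O(t^2)$, uniformly. By \eqref{fU},
\[
f_1'\ge1-Ctf_1,\qquad f_2'\le1+Ctf_2 .
\]
Moreover, $f_1\le f_2$ and $f_2(0)\to0$. A subsequence therefore converges on $(0,1]$ to a solution with $f_i=t+O(t^3)$ and $U_i=O(t)$.

For this solution, $y=t^{-1}(\xi-\frac3t,L_i-\frac1t,R_i-\frac1t)$ is bounded. By the proof of \cite[Lemma 3.5]{Don}, it solves $ty'=\mathsf A(y-y_*)+t^2G(y)$. Here $y_*$ is constant, $G$ is quadratic, and $\mathsf A$ is diagonalizable with nonpositive eigenvalues. Variation of constants shows that a bounded solution converges to a point of $y_*+\ker\mathsf A$ and is determined by that point. So the limit is one of the smooth solutions on $\R^4$.

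The limit has $v_0>0$ and $Z_1(0)=0$, so it is conical by Step 2. By Lemma \ref{lem_cone}, its cone is the limit of the cones, which therefore lies in $\mathcal W_0$.

\textbf{Step 4: conclusion.} By Step 3 and Lemmas \ref{lem_On} and \ref{lem_proper}, the cone map of $\OO(-2)$ is a covering, possibly empty, over each of $\mathcal W_\pm$. It misses $\{c_1>c_2\}$, so it misses all of $\mathcal W_+$. Its image is open, so it also misses $\mathcal W_0$. The connected set $\Omega$ thus covers the simply connected set $\mathcal W_-$, and the cone map is a diffeomorphism onto $\mathcal W_-$.
\end{proof}

\subsection{Expanders that are not conical}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take a global solution that is not conical. By Lemmas \ref{lem_basic} and \ref{lem_criterion}, we may assume that $f=f_1$ for large $t$. If $D$ decreases to zero at a large time, the solution enters the region of Lemma \ref{lem_trap}. So $R_1$ is eventually monotone, with limit $R_\infty\in(0,\infty]$.

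Suppose that $R_\infty=\infty$. Then $D\le0$ eventually, and $\kappa$ must become positive, as otherwise $D'\ge1$. By Lemma \ref{lem_trap}, $(-D)'+\xi(-D)\ge R_1^2/C$ for large $t$. As $\xi\le2t$ eventually, this gives
\[
-D(t)\ge R_1(t-1)^2/(Ct).
\]
Hence $tR_1'/R_1\to\infty$, so $R_1\ge t^2$ and $-D\ge t^3/C$ for large $t$. This contradicts $\int_1^t|L|^2\le t+C$, which follows from \eqref{riccati}.

Thus $R_\infty<\infty$, and each $R_i$ and $r_i$ converges. As in Lemma \ref{lem_cone}, we have $\xi/t\to1$, and \eqref{qeq} gives $tL_i\to1+\lim r_i$. Since $\log R_1$ converges, $\kappa\to1$. As $R_2R_3=f_1^{-2}\to0$, we may assume that $R_3\to0$. If $R_2$ had a positive limit, then $r_1-r_2\to0$. By \eqref{rdiff}, this would force $R_2\to R_\infty$ and $\kappa\to0$. So $R_2\to0$ and $6R_\infty^2=1$. Therefore $r\to(\frac13,-\frac13,-\frac13)$, which gives the stated limit.

For existence, fix $\alpha>0$ and consider the $\UU$-invariant conical solutions with this $\alpha$. They form a non-empty open set of values of $\beta$ on $\OO(-n)$, or of $a_1-a_2$ on $\R^4$. By \eqref{U2pos}, \eqref{bolt} and \eqref{Z0}, they satisfy
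\[
\frac{n-2}{n}\beta\le\frac{1+\alpha}2\qquad\text{or}\qquad a_1-a_2\le\frac{1+2\alpha}6,
\]
respectively. The supremum of the set is therefore finite. The corresponding solution is global by Lemma \ref{lem_basic}, and it is not conical because $\Omega$ is open.
\end{proof}

\begin{thebibliography}{BCC26}

\bibitem[App23]{App} A. Appleton, Eguchi--Hanson singularities in $\UU$-invariant Ricci flow, \emph{Peking Math. J.} 6 (2023).

\bibitem[BC23]{BC} R. H. Bamler and E. Chen, Degree theory for 4-dimensional asymptotically conical gradient expanding solitons, arXiv:2305.03154.

\bibitem[BCC26]{BCC} R. H. Bamler, E. Chen and R. J. Conlon, A non-K\"ahler expanding Ricci soliton with a K\"ahler tangent cone at infinity, arXiv:2603.25082.

\bibitem[Biq13]{Biq} O. Biquard, D\'esingularisation de m\'etriques d'Einstein. I, \emph{Invent. Math.} 192 (2013).

\bibitem[But21]{But} T. Buttsworth, $\SU$-invariant steady gradient Ricci solitons on four-manifolds, arXiv:2111.12807.

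\bibitem[Cao97]{Cao} H.-D. Cao, Limits of solutions to the K\"ahler--Ricci flow, \emph{J. Differential Geom.} 45 (1997).

\bibitem[CDS24]{CDS} R. J. Conlon, A. Deruelle and S. Sun, Classification results for expanding and shrinking gradient K\"ahler--Ricci solitons, \emph{Geom. Topol.} 28 (2024).

\bibitem[DW26]{DW} Y. Deng and G. Wang, Classification of four dimensional cohomogeneity one shrinking gradient Ricci solitons, arXiv:2612.32896.

\bibitem[Der16]{Der} A. Deruelle, Smoothing out positively curved metric cones by Ricci expanders, \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem[DO24]{DO} A. Deruelle and T. Ozuch, Orbifold singularity formation along ancient and immortal Ricci flows, arXiv:2410.16075.

\bibitem[Don25]{Don} P. Donovan, Cohomogeneity one 4-dimensional gradient Ricci solitons, \emph{J. Geom. Anal.} 35 (2025), Paper No. 401. Numbering follows arXiv:2503.15033.

\bibitem[FIK03]{FIK} M. Feldman, T. Ilmanen and D. Knopf, Rotationally symmetric shrinking and expanding gradient K\"ahler--Ricci solitons, \emph{J. Differential Geom.} 65 (2003).

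\bibitem[FKS21]{FKS} J. Fine, K. Krasnov and M. Singer, Local rigidity of Einstein 4-manifolds satisfying a chiral curvature condition, \emph{Math. Ann.} 379 (2021).

\bibitem[Ham86]{Ham} R. S. Hamilton, Four-manifolds with positive curvature operator, \emph{J. Differential Geom.} 24 (1986).

\bibitem[NO25]{NO} K. Naff and T. Ozuch, Linear stability and instability of K\"ahler Ricci solitons, arXiv:2511.15885.

\bibitem[Pag78]{Page} D. N. Page, Taub-NUT instanton with an horizon, \emph{Phys. Lett. B} 78 (1978).

\bibitem[Raj25]{Raj} A. Rajan, Cohomogeneity one expanding Ricci solitons and the expander degree, arXiv:2510.15192.

\end{thebibliography}

\end{document}
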